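\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\ul}{\underline}

\begin{document}

\begin{center}
{\Large\bf Non-Abelian Gauge Family Symmetry in a Three Generation\\[3pt]
Grand Unified String Theory without Chiral Exotics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{ABSTRACT}
\medskip

A gauged $SU(3)_H$ could explain why there are three families of quarks and
leptons. The Grand Unified String Theories known to us which have this symmetry
and an adjoint Higgs field also have a fourth family or chiral exotic matter.
We construct an exact $N=1$ heterotic vacuum which has neither. Its gauge group
is $SU(5)\times SU(3)\times SU(3)\times SU(2)\times U(1)^5$, with the first three
factors at level two. The complete list of massless chiral superfields with
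$SU(5)$ charge is one adjoint, the three families
$(10,\bar3,1)+(\bar5,1,3)$, and two pairs $5+\bar5$. The model is a $Z_6$
asymmetric orbifold built on the Niemeier lattice $A_{24}$. It is deformed by
continuous Wilson lines to a point where the family group is enhanced. An exactly
marginal deformation breaks $SU(5)$ to the Standard Model group, keeps the family
group, and gives no fractionally charged colour singlets at any mass level. The
one-loop Fayet--Iliopoulos term can be cancelled along a direction which is flat
to all orders and preserves $SU(5)$ and one of the two $SU(3)$ factors.

\tableofcontents

\section{The generation problem in string unification}

\subsection{Family symmetry and the Kac--Moody level}

The Standard Model does not explain the threefold repetition of its fermions.
One possible explanation is a horizontal gauge group $SU(3)_H$, with the families
in its triplet. In field theory this assignment is an input. In a Grand Unified
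String Theory (GUST) the spectrum is fixed by modular invariance, so one has to
ask whether the assignment occurs at all.

There is a further difficulty. Chiral $N=1$ heterotic vacua have no massless
adjoint of a group realized at Kac--Moody level one \cite{Lew}. The usual remedy
is to start from $G\times G$ and pass to the diagonal subgroup, which has level
two \cite{FIQ,BDS,MNV}. This takes up much of the available rank and makes the
number of families hard to control.

\subsection{The known ways leading to $N_g=3+1$ and $N_g=3$ families}

Maslikov, Naumov and Volkov \cite{MNV} combined these two ideas. They used free
fermions to obtain $G\times G$ with $G=SU(5)\times U(1)\times(SU(3)\times U(1))_H$,
together with Higgs fields for the breaking to the diagonal. The triplet of
families came with a fourth, singlet family. Their model with
$E_6\times SU(3)_H$, aimed at three families, had $N=2$ supersymmetry.

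The closest result to ours is the free fermionic model described by Lykken
\cite{Lyk}. It has $SU(5)$ and a horizontal $SU(3)$ at level two, an adjoint Higgs
field, and three generations in three-dimensional representations of $SU(3)$. It
also has chiral exotic matter, namely a $\ov{15}$ of $SU(5)$ and the quintets
which cancel its anomaly. No $SU(5)$ invariant mass can remove these fields. In
addition it has vector-like pairs $10+\ov{10}$ and $15+\ov{15}$. A chiral $15$
also appears in the three generation orbifold of Aldazabal, Font, Ib\'a\~nez and
Uranga \cite{AFIU}.

Three families without such exotics were found by Finnell \cite{Fin} for
$SU(5)\times SU(5)$, and by Kakushadze and Tye at level three (see \cite{KT}).
There the families do not form a triplet of a horizontal gauge group. Beye,
Kobayashi and Kuwakino \cite{BKK} obtained a gauged $SU(2)$ flavour symmetry in a
three generation asymmetric orbifold without a unified group.

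\subsection{Towards a triplet of families without exotic matter}

We shall establish the following statements.

\begin{enumerate}
\item There is a modular invariant four-dimensional heterotic vacuum with $N=1$
supersymmetry and gauge group
\begin{equation}\label{group}
SU(5)_2\times G_H\times SU(2)_1\times U(1)^5,\qquad
G_H=SU(3)_2\times SU(3)'_2 .
\end{equation}
Subscripts denote levels. Under $SU(5)\times G_H$, its massless chiral superfields
with $SU(5)$ charge are exactly
\begin{equation}\label{spec}
(24,1,1)+(10,\bar3,1)+(\bar5,1,3)+2\,\bigl[(5,1,1)+(\bar5,1,1)\bigr].
\end{equation}
Under the subgroup $SU(3)_H=\{(\bar g,g)\}\subset G_H$ the families form the single
multiplet $(10+\bar5,\,3)$.

\item An exactly marginal deformation breaks $SU(5)$ to
$SU(3)_C\times SU(2)_L\times U(1)_Y$ and preserves $G_H$. The tree level relation
$\sin^2\theta_W=3/8$ holds. All colour singlets, massless or massive, have integer
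electric charge.

\item On the same moduli space, the Fayet--Iliopoulos term can be cancelled along
a direction which is $D$-flat, and $F$-flat to all orders of the perturbative
superpotential. It preserves $SU(5)$ and the $SU(3)$ which acts on the decuplets,
and it leaves the adjoint massless.
\end{enumerate}

To our knowledge this is the first string vacuum with an adjoint Higgs field whose
chiral GUT matter is just one triplet of families of a gauged $SU(3)$. Statements
1 and 2 concern exact world-sheet theories, that is, classical string vacua. The
one-loop vacuum of statement 3 breaks $SU(3)'$.

Our tools are standard. They are asymmetric orbifolds \cite{NSV}, the construction
of Narain lattices from Niemeier lattices \cite{LSW,BKK}, the replacement of Weyl
twists by shifts \cite{SW,Beye}, and continuous Wilson lines \cite{INQ,FIQ,AFIU}.
A gauge origin of orbifold flavour symmetries at special points of moduli space
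was discussed in \cite{BKK2}. The new ingredients are the model of Section 2 and
the special point of Section 3.2.

\section{GUST construction on the Niemeier lattice $A_{24}$}

\subsection{The Narain lattice}

Roots have norm $2$, and $\Sigma u$ denotes the sum of the entries of $u$. The even
self-dual lattice $\mathcal N$ with root system $A_{24}$ consists of the
$u\in\Z^{25}$ with $\Sigma u=5m$, $m\in\Z$, taken modulo $(1^{25})$. The norm is
$u^2-m^2$. We split the coordinates into blocks,
\[
u=(a;b;c;d;y;y'),\qquad\text{of lengths }5,\,7,\,3,\,4,\,3,\,3,
\]
and write $x=(a;b;c;d)$.

The vectors with $x=0$, $y=y'$ and $\Sigma y=0$ form a primitive sublattice $\Pi$.
It is $A_2$ with the norm doubled. Let $L$ be its orthogonal complement, which has
rank $22$.

The group $\Pi^*/\Pi$ is $Z_2^2\times Z_3$. Its elements of order $2$ and $3$ have
norms $1$ and $4/3$ modulo $2$. The corresponding norms in $L^*/L$ are opposite,
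namely $1$ and $2/3$. These are also the norms in $R^*/R$ for
\[
R=D_4\oplus A_2 .
\]
We fix an isometry $L^*/L\simeq R^*/R$. The pairs $(P;p)\in L^*\oplus R^*$ with
matching classes then form an even self-dual lattice $\Gamma$ of signature
$(22,6)$. Here $P$ is the left-moving momentum, and $p$ belongs to the
supersymmetric right-moving side.

The lattice $L^*$ is the projection of $\mathcal N$. Put $z=y-y'$ and
$\sigma=\Sigma y+\Sigma y'$. Then $L^*$ consists of the integer vectors
$P=(x;z;\sigma;m)$ with
\begin{equation}\label{constr}
\Sigma x+\sigma=5m,\qquad \sigma\equiv\Sigma z \pmod 2,
\end{equation}
taken modulo $(1^{19};0;6;5)$. The norm is
\begin{equation}\label{norm}
P^2=x^2+\tfrac12z^2+\tfrac16\sigma^2-m^2 .
\end{equation}

The $A_2$ class of $P$ is given by $\sigma$ modulo $3$. The $D_4$ class is given by
$z$ modulo $2$, up to adding $(1,1,1)$. We put $\epsilon(P)=0$ if all $z_i-z_j$ are
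even, and $\epsilon(P)=1$ otherwise. The roots of $L$ are those of the $A_{18}$
acting on $x$, and the six vectors with $z=(\ul{\pm2,0,0})$. Underlining means all
permutations.

\subsection{Modular invariance and the orbifold projection}

On the right-movers, the generator $\theta$ of $Z_6$ acts as a Coxeter element of
$R$. It belongs to the Weyl group, so it acts trivially on $R^*/R$ and preserves
$\Gamma$. It rotates three complex planes, and the corresponding world-sheet
fermions, by the angles $2\pi v$ with
\[
v=(\tfrac16,\tfrac13,-\tfrac12).
\]
This rotation lies in $SU(3)$ and fixes no plane. It therefore leaves one of the
four gravitini.

On the left-movers, $\theta$ acts as the shift
\begin{equation}\label{V}
V:\quad x=\bigl((\tfrac12)^5;\,0^7;\,(-\tfrac16)^3;\,(\tfrac13)^4\bigr),\quad
z=(-\tfrac23)^3,\quad\sigma=0,\quad m=\tfrac23 .
\end{equation}
One has $6V\in L$, $V^2=2$, and
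\[
P\cdot V=\tfrac12\Sigma a-\tfrac16\Sigma c+\tfrac13\Sigma d-\tfrac13\Sigma z-\tfrac23m .
\]
Adding a multiple of $V$ changes neither $\sigma$ nor $\epsilon$, and it preserves
(\ref{constr}).

To count states we use Kostant's theorem \cite{Kos}. In a simple, simply connected
compact group, a lift of a Coxeter element is conjugate to $\exp(2\pi i\rho/h)$.
Here $\rho$ is the Weyl vector and $h$ the Coxeter number. On the right-moving
bosons the twist is therefore equivalent to the shift
\[
r=\tfrac16(3,2,1,0)\oplus\tfrac13\rho ,
\]
where from now on $\rho$ is the highest root of $A_2$. We have $6r\in R$,
$6v\in D_4$, and
\[
V^2-r^2-v^2=2-\tfrac{11}{18}-\tfrac7{18}=1 .
\]
Hence $6(V^2-r^2-v^2)$ is even. This is the level matching condition, which
ensures modular invariance of a cyclic orbifold \cite{Vafa,NSV}.

A scalar in the sector $\theta^k$ carries momenta $P\in L^*+kV$ and $p\in R^*+kr$
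with matching classes. It also carries an $SO(8)$ weight $\eta$ in the vector class
shifted by $kv$. The state is massless and survives the projection if
\begin{equation}\label{proj}
P^2=2,\qquad p^2+\eta^2=1,\qquad
P\cdot V\equiv p\cdot r+\eta\cdot v+\tfrac k2\pmod1 .
\end{equation}
States with $P=0$ and one left oscillator occur only for $k=0$, because
$kV\notin L^*$ for $k=1,\dots,5$. Thus the twisted sectors contain no gravitini and
no gauge bosons.

Chiral superfields correspond to $\eta_i\ge0$ with $\Sigma\eta=1$. In each twisted
sector, the shortest $p$ and the shortest $\eta$ already saturate (\ref{proj}).
Table 1 lists them, together with the resulting conditions on $P$. For $k=1$ every
class contains exactly one shortest $p$, and the projection follows from level
matching. The sector $k=5$ contains the antiparticles of $k=1$.

\begin{table}[t]
\caption{\bf Right-moving ground states and conditions for chiral superfields.}
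\smallskip
\centering\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|l|}\hline
$k$&$\eta$&$D_4$ part of $p$&$A_2$ part of $p$&condition on $P$ ($P\cdot V$ modulo $1$)\\\hline\hline
0&$(\ul{1,0,0})$&$0$&$0$&$P\in L$;\ \ $P\cdot V\equiv\frac16,\frac13$ or $\frac12$\\\hline
1&$(\frac16,\frac13,\frac12)$&$\frac16(\pm3,2,1,0)$&$\frac\rho3,\ \frac\rho3-\lambda$&none\\
&&$\frac16(0,-1,-2,\pm3)$&&\\\hline
2&$(\frac13,\frac23,0)$&$\frac13(0,-1,1,0)$&$-\frac\rho3,\ \lambda-\frac\rho3$&
$\epsilon=0$;\ \ $P\cdot V\equiv0$ if $3|\sigma$, else $\frac13$\\\hline
3&$(\frac12,0,\frac12)$&$\frac12(\pm1,0,\pm1,0)$&$0$&
$3|\sigma$;\ \ $P\cdot V\equiv0$ or $\frac23$ if $\epsilon=0$,\\
&&$\frac12(0,\pm1,0,\pm1)$&&\phantom{$3|\sigma$;\ \ }$P\cdot V\equiv\frac16$ or $\frac12$ if $\epsilon=1$\\\hline
4&$(\frac23,\frac13,0)$&$\frac13(0,1,-1,0)$&$\frac\rho3,\ \frac\rho3-\lambda$&
$\epsilon=0$;\ \ $P\cdot V\equiv\frac12$ if $3|\sigma$, else $\frac16$\\\hline
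\end{tabular}

\smallskip
Here $\lambda$ runs over the two weights of $3+\bar3$ with $\lambda\cdot\rho=1$.
\end{table}

\subsection{The massless spectrum of the $SU(5)\times SU(7)\times SU(3)\times SU(4)$ model}

The roots with $P\cdot V\in\Z$ give the gauge group
\[
SU(5)_a\times SU(7)_b\times SU(3)_c\times SU(4)_d\times U(1)^7 .
\]
The remaining roots give the rows $k=0$ of Table 2. For $k\ne0$ we must find all
vectors of norm $2$. We do this by starting from the smallest entries and counting
the cost of each unit step. Since $m$ is defined modulo $5$, five values of $m$
suffice.

\paragraph{The sector $k=1$.}
We start from $a_i=\pm\frac12$, $b=0$, $c=(-\frac16)^3$, $d=(\frac13)^4$, and write
\[
P^2=\tfrac{19}9-m^2+\tfrac13\Delta .
\]
The contributions to $\Delta$ are as follows.
\begin{itemize}
\item Lowering an entry of $d$ costs $1$, and raising an entry of $c$ costs $2$.
\item Moving an entry of $b$ either way costs $3$. Every other step in $x$ costs at
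least $4$.
\item If $i$ entries of $z$ equal $-\frac23$ and the others equal $\frac13$, then
$\sigma+i$ is odd and $(\sigma,z)$ costs $(\sigma^2+i-1)/2$. The minimum for
$|\sigma|=0,1,2,3,4$ is $0,0,2,4,8$. Any other $z$ costs at least $2$ more than
the minimum.
\end{itemize}
Let $n$ be $\sigma$ plus the net number of upward steps in $x$. By (\ref{constr}),
$n$ differs from $5m-\frac56$ by at most $\frac52$, and the difference fixes the
signs of the $a_i$ up to order. The condition $P^2=2$ then requires
\[
\begin{array}{c|ccccc}
m&-\frac13&\frac23&-\frac43&\frac53&-\frac73\\[2pt]\hline
\Delta&0&1&5&8&16\\
n&\le0&\ge0&\le-5&\ge5&\le-10
\end{array}
\]
The solutions are these.
\begin{itemize}
\item For $m=-\frac13$: $(\sigma,i)=(0,1)$ or $(-1,0)$.
\item For $m=\frac23$: $(\sigma,i)=(0,3)$ or $(1,2)$, or $(1,0)$ with one entry of
$d$ lowered.
\item For $m=-\frac43$: six net downward steps would cost at least $6$, so $n=-5$.
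This gives $(-1,2)$ with all four entries of $d$ lowered, or $(-2,1)$ with three.
\item For $m=\frac53$: five upward steps cost at least $8$. Equality gives $(3,0)$
with two entries of $c$ raised, or $(2,1)$ with three.
\item For $m=-\frac73$: ten downward steps cost at least $17$, so there is no
solution.
\end{itemize}

\paragraph{The sector $k=3$.}
The eight entries of $a$ and $c$ are half-odd and contribute at least $2$ to $x^2$.
The other entries are integers, and $3|\sigma$. We may take $|m|\le2$.

For $m=0$ we get the $70$ vectors with $a_i,c_i=\pm\frac12$, total sum zero and all
other entries zero. They have $P\cdot V=-\frac23\Sigma c$. The projection keeps
those with $\Sigma c=\frac12$ or $\pm\frac32$.

For $m=\pm1$ an extra norm $1$ is available. The sum $\pm5$ is reached only if all
entries of $a$ and $c$ equal $\pm\frac12$ and one entry of $b$ or $d$ equals
$\pm1$. For $m=1$ one finds $P\cdot V=\frac13$ in the first case and $\frac23$ in
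the second. So the $\bar7$ and the $4$ survive.

For $m=\pm2$ an extra norm $4$ is available. Reaching the sum $\pm10$ needs at
least $5$, so there is no solution.

\paragraph{The sectors $k=2$ and $k=4$.}
The map $P\to-P$ exchanges these two sectors, so it is enough to treat $k=2$. We
start from $a=b=0$ and $c_i=d_i=-\frac13$, and write
\[
P^2=\tfrac{10}9-m^2+\tfrac13\Delta .
\]
Raising an entry of $c$ or $d$ costs $1$. Moving an entry of $a$ or $b$ costs $3$.
Any other step in $x$ costs at least $5$. With $\epsilon=0$, the pairs $(\sigma,z)$
of cost less than $5$ are among
\[
\begin{array}{c|cccc}
3z&(-1,-1,-1)&(2,2,2)&(\ul{2,2,-4})&(\ul{-1,-1,5})\\\hline
\sigma&\text{odd}&\text{even}&\text{even}&\text{odd}\\
\text{cost}&(\sigma^2-1)/2&(\sigma^2+2)/2&(\sigma^2+6)/2&(\sigma^2+7)/2
\end{array}
\]
Now $n=5m+\frac73$. For $m=\frac13,-\frac23,\frac43,-\frac53,\frac73$ we need
\[
(\Delta,n)=(3,4),\ (4,-1),\ (8,9),\ (11,-6),\ (19,14).
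\]
The last three values of $n$ cost at least $10$, $13$ and $23$, so they are
excluded.

For $m=\frac13$ the solution is $\sigma=1$ with three entries of $(c,d)$ raised.
For $m=-\frac23$ there are four types:
\begin{itemize}
\item $\sigma=-1$ with $3z=(\ul{-1,-1,5})$;
\item $\sigma=-1$ with one entry of $(a,b)$ lowered and one of $(c,d)$ raised;
\item $\sigma=0$ with one entry of $(a,b)$ lowered;
\item $\sigma=-2$ with one entry of $(c,d)$ raised.
\end{itemize}
In every case Table 1 keeps exactly one of $P$ and $-P$. This completes Table 2.

\begin{table}[p]
\caption{\bf All charged chiral superfields of the rank 22 model.}
\smallskip
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|cccc|c|c|c|}\hline
$k$&$SU(5),SU(7),SU(3),SU(4)$&$\Sigma a$&$\Sigma b$&$\Sigma c$&$\Sigma d$&$\sigma$&$3z$&name\\\hline\hline
0&$(1,7,\bar3,1)$&0&1&$-1$&0&0&0&\\
&$(5,1,1,\bar4)$&1&0&0&$-1$&0&0&\\
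&$(1,\bar7,1,4)$&0&$-1$&0&1&0&0&\\
&$(\bar5,1,3,1)$&$-1$&0&1&0&0&0&\\
&$(1,1,1,1)$&0&0&0&0&0&$(\ul{6,0,0})$&$U_i$\\
&$(5,\bar7,1,1)+(\bar5,7,1,1)$&$\pm1$&$\mp1$&0&0&0&0&\\
&$(1,1,3,\bar4)+(1,1,\bar3,4)$&0&0&$\pm1$&$\mp1$&0&0&\\\hline
1&$(1,1,1,1)$&$-5/2$&0&$-1/2$&$4/3$&0&$(\ul{1,1,-2})$&$T_1$\\
&$(5,1,1,1)$&$-3/2$&0&$-1/2$&$4/3$&$-1$&$(1,1,1)$&\\
&$(1,1,1,1)$&$5/2$&0&$-1/2$&$4/3$&0&$(-2,-2,-2)$&$S_1$\\
&$(\bar5,1,1,1)$&$3/2$&0&$-1/2$&$4/3$&1&$(\ul{1,-2,-2})$&families\\
&$(1,1,1,\bar4)$&$5/2$&0&$-1/2$&$1/3$&1&$(1,1,1)$&$S_2$\\
&$(1,1,1,1)$&$-5/2$&0&$-1/2$&$-8/3$&$-1$&$(\ul{1,-2,-2})$&$S_3$\\
&$(1,1,1,4)$&$-5/2$&0&$-1/2$&$-5/3$&$-2$&$(\ul{1,1,-2})$&$T_2$\\
&$(1,1,\bar3,1)$&$5/2$&0&$3/2$&$4/3$&3&$(1,1,1)$&\\
&$(1,1,1,1)$&$5/2$&0&$5/2$&$4/3$&2&$(\ul{1,1,-2})$&$T_3$\\\hline
3&$(10,1,\bar3,1)$&$-1/2$&0&$1/2$&0&0&0&families\\
&$(5,1,1,1)+(\bar5,1,1,1)$&$\mp3/2$&0&$\pm3/2$&0&0&0&\\
&$(1,\bar7,1,1)$&$-5/2$&$-1$&$-3/2$&0&0&0&\\
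&$(1,1,1,4)$&$5/2$&0&$3/2$&1&0&0&$T_4$\\\hline
2&$(1,1,3,6)$&0&0&0&$2/3$&1&$(-1,-1,-1)$&\\
&$(1,1,1,1)$&0&0&2&$-4/3$&1&$(-1,-1,-1)$&\\
&$(\bar5,1,1,4)$&$-1$&0&$-1$&$-1/3$&$-1$&$(-1,-1,-1)$&\\
&$(1,\bar7,3,1)$&0&$-1$&0&$-4/3$&$-1$&$(-1,-1,-1)$&\\
&$(\bar5,1,1,1)$&$-1$&0&$-1$&$-4/3$&0&$(2,2,2)$&\\
&$(1,1,3,1)$&0&0&0&$-4/3$&$-2$&$(2,2,2)$&\\\hline
4&$(1,1,1,4)$&0&0&1&$-5/3$&$-1$&$(1,1,1)$&\\
&$(1,1,3,\bar4)$&0&0&$-1$&$1/3$&$-1$&$(1,1,1)$&\\
&$(5,1,\bar3,1)$&1&0&0&$4/3$&1&$(1,1,1)$&\\
&$(1,7,1,\bar4)$&0&1&1&$1/3$&1&$(1,1,1)$&\\
&$(1,7,1,1)$&0&1&1&$4/3$&0&$(-2,-2,-2)$&\\
&$(1,1,1,\bar4)$&0&0&1&$1/3$&2&$(-2,-2,-2)$&$X_0$\\
&$(1,1,1,1)$&0&0&1&$4/3$&1&$(\ul{1,1,-5})$&$X_i$\\\hline
\end{tabular}

\smallskip
A row with an underlined $z$ stands for three superfields. The names $S$, $T$, $U$, $X$
refer to the singlet components used in Section 4.
\end{table}

\subsection{Cancellation of the anomalies}

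Anomalies give an independent check of Table 2. We group the sectors as $k=0$,
$k=1$, $k=3$ and $k=2,4$. The cubic anomalies are
\begin{align*}
SU(5):&\quad 1-2+3-2=0,& SU(7):&\quad -1+0-1+2=0,\\
SU(3):&\quad -2-1-10+13=0,& SU(4):&\quad 2+2+1-5=0 .
\end{align*}

The mixed anomaly of a simple factor is the sum of the $U(1)$ charges weighted by
the Dynkin index, taken to be $1$ for the fundamental. The Green--Schwarz mechanism
requires the same answer for all level one factors. Each of $SU(5)$, $SU(7)$ and
$SU(3)$ gives
\begin{equation}\label{A}
\mathcal A:\quad(\Sigma a,\Sigma b,\Sigma c,\Sigma d)=(-\tfrac52,0,\tfrac12,\tfrac83),
\qquad\sigma=1,\qquad z=(-\tfrac13)^3 .
\end{equation}

\section{Gauge symmetry breaking and the level two spectrum}

\subsection{The breaking of $G\times G$ by continuous Wilson lines}

Let $\beta_i$, $i=1,\dots,5$, be the root with $a_i=1$ and $b_i=-1$. Let $\beta'_i$,
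$i=1,2,3$, be the root with $c_i=1$ and $d_i=-1$. These eight roots are mutually
orthogonal. Put
\[
J=\sum_i\beta_i,\qquad J'=\sum_i\beta'_i,\qquad J^2=10,\qquad J'^{\,2}=6 .
\]
Then $V=V_\perp+\frac14(J-J')$, where $V_\perp$ is orthogonal to all eight roots.

In the $SU(2)$ of each of these roots, $\theta$ is the element $\pm i\sigma_3$. We
conjugate it to $\pm i\sigma_1$, using the same rotation in all eight factors. This
is a gauge transformation of the toroidal theory. It commutes with $\theta^2$. It
also commutes with the diagonal $SU(5)$ acting on $a$ and $(b_1,\dots,b_5)$, and
with the diagonal $SU(3)$ acting on $c$ and $(d_1,d_2,d_3)$.

In the new basis $\theta$ exchanges $a_i\leftrightarrow b_i$ for $i\le5$ and
$c_i\leftrightarrow d_i$ for $i\le3$. So it swaps the two factors of
$[SU(5)\times SU(3)]^2$, and it reverses $J$ and $J'$.

The twist also reverses the third right-moving plane. Thus $\theta=-1$ on the space
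$\R^{2,2}$ spanned by $J$, $J'$ and this plane. Every $O(2,2)$ boost of $\Gamma$ in
this space commutes with $\theta$. Such boosts are exactly marginal Narain
deformations, and they preserve supersymmetry and level matching. A point of the
resulting moduli space is a choice of a positive plane in $\R^{2,2}$, which is
declared to be left-moving.

The roots of $[SU(5)\times SU(3)]^2$ are orthogonal to $\R^{2,2}$. Hence the
diagonal subgroup $SU(5)_2\times SU(3)_2$ is unbroken everywhere. The antisymmetric
combinations of the currents have $\theta=-1$. Together with the fermion of the
third plane they give the massless chiral superfields $24$ and $8$.

For odd $k$, the momenta of the sector $\theta^k$ are fixed by $\theta^k$, so they
are orthogonal to $\R^{2,2}$. \emph{The spectrum of the odd sectors is therefore
independent of the moduli.} It is read off from the rows $k=1,3$ of Table 2, using
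$7\to5+1+1$ and $4\to3+1$.

For the even sectors we need the third plane explicitly. We may write the Coxeter
element of $D_4$ as $p\to-(p_2,p_3,p_1,p_4)$. The third plane is then
$p_1=p_2=p_3$. It meets $D_4^*$ in the hexagonal lattice generated by $(0,0,0,1)$
and $\frac12(1,1,1,-1)$. We identify this lattice with $F=\Z[\omega]$, where
$\omega=e^{2\pi i/3}$. The three nonzero classes of $F/2F$ are the three nonzero
classes of $D_4^*/D_4$. The projection of $D_4^*$ on the plane is
\begin{equation}\label{projF}
\tfrac1{\sqrt{-3}}F=\{\,t+t'\omega:\ 3t,\ 3t',\ t+t'\in\Z\,\}.
\end{equation}

On a vertex operator with $p\in F$, the right-moving part of $\theta^2$ acts by a
character $\chi(p)$ with $\chi^3=1$. It commutes with $\theta$, so
$\chi(p)=\chi(-p)$, and hence $\chi=1$. Therefore $\theta^2$ acts on the operator
$(P;p)$, $p\in F$, by the phase $e^{4\pi iP\cdot V}$. In particular the even
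twisted sectors have no shift along the third plane.

\subsection{The appearance of the family group $G_H$}

So far only the decuplets form an $SU(3)$ triplet. The three $\bar5$'s of the
sector $k=1$ differ just in $z$, and their differences are
\[
\zeta_1=(0,1,-1),\qquad\zeta_2=(-1,0,1),\qquad\zeta_3=(1,-1,0).
\]
We regard the $\zeta_i$ as vectors of $L^*$ with $x=0$ and $\sigma=m=0$. By
(\ref{norm}), $\zeta_i^2=1$ and $\zeta_i\cdot\zeta_j=-\frac12$ for $i\neq j$. These
are the roots of $SU(3)$ in the normalization of level two. We now find a point of
the moduli space where the corresponding currents exist.

Consider the following vectors of $\R^{2,2}$:
\begin{equation}\label{e}
e_1=(J;\,3),\qquad e_2=(4J+2J';\,14+\omega),\qquad e_3=(-5J-2J';\,-17-\omega).
\end{equation}
Their sum is zero, and
\[
e_1^2=10-9=1,\qquad e_2^2=160+24-183=1,\qquad e_1\cdot e_2=40-\tfrac{81}2=-\tfrac12 .
\]
So they generate a positive definite lattice $E$. \emph{We choose the point at
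which the plane of $E$ is left-moving.}

The right-moving components in (\ref{e}) lie in the three different nonzero classes
of $F/2F$. The $\zeta_i$ lie in the three different $D_4$ classes of $L^*/L$, and
$J,J'\in L$. After relabelling the $\zeta_i$ if necessary, we therefore have
\[
\zeta_i+e_i\in\Gamma,\qquad\zeta_i-e_i\in\Gamma .
\]
At the chosen point these vectors are purely left-moving and have norm $2$. Their
products are, for $i\ne j$,
\[
(\zeta_i\pm e_i)\cdot(\zeta_j\pm e_j)=-1,
\]
while $(\zeta_i+e_i)\cdot(\zeta_j-e_j)=0$ for all $i,j$. Together with their
negatives they are the roots of $SU(3)\times SU(3)$.

The element $\theta^2$ acts trivially on these currents, because $\zeta_i\cdot V=0$,
$J\cdot V=\frac52$ and $J'\cdot V=-\frac32$. The element $\theta$ exchanges the two
factors. So the diagonal subgroup $SU(3)'$ survives the projection, at level two,
and its antisymmetric partner gives a chiral octet. The roots of $SU(3)'$ are
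orthogonal to those of $SU(5)\times SU(3)$, so the groups commute.

The Cartan charge of $SU(3)'$ belonging to $\zeta_i$ is $2\zeta_i\cdot P$, which is
a difference of two entries of $z$. The $SU(3)'$ weight of a state is thus the
traceless part of $z$. The states of the odd sectors have not moved, and they must
now fill $SU(3)'$ multiplets. Hence the three $\bar5$'s with $3z=(\ul{1,-2,-2})$
form a triplet. All other $SU(5)$ multiplets of the odd sectors have
$z_1=z_2=z_3$, and they are singlets of $SU(3)'$.

\subsection{The gauge group and the $SU(5)$ matter}

It remains to check that no unwanted states become massless at this point.
Consider a massless state of an even sector. Its component $e$ in $\R^{2,2}$ must
be left-moving, so $e=\mu e_1+\nu e_2$ with real $\mu,\nu$. The original
coordinates of $e$ are
\[
j=P\cdot J=10(\mu+4\nu),\qquad j'=P\cdot J'=12\nu,\qquad p=(3\mu+14\nu)+\nu\omega .
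\]
In the even sectors $j$ and $j'$ are integers, and $p$ lies in (\ref{projF}). The
last condition gives $3\nu\in\Z$ and $3\mu\in\Z$. Then $\mu+4\nu$ lies both in
$\frac13\Z$ and in $\frac1{10}\Z$, so it is an integer. We conclude that
\begin{equation}\label{key}
j\in10\Z,\qquad\text{and either }\ e\in E\ \text{ or }\ j'\not\equiv0\pmod3 .
\end{equation}
In the untwisted sector $p\in F$, so $\nu\in\Z$ and $e\in E$. The nonzero vectors
of $E$ with norm at most $2$ are the $\pm e_i$.

\paragraph{The gauge group.}
Roots with $e=0$ are roots of $L$ orthogonal to $J$ and $J'$. Those invariant under
$\theta^2$ are the roots of $[SU(5)\times SU(3)]^2$ and of the $SU(2)$ acting on
$b_6,b_7$. The latter is invariant under $\theta$.

For a root with $e=\pm e_i$, the remaining component is a vector of $L^*$ of norm
$1$, with $\epsilon=1$ and $3|\sigma$. Adding a suitable vector of $\Pi^*$ of norm
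$1$ turns it into a root of $\mathcal N$. That root is supported on $y$ and $y'$,
so $z=(\ul{\pm1,\pm1,0})$. Invariance under $\theta^2$ requires $\Sigma z=0$. This
leaves only the roots found in Section 3.2.

The invariant Cartan subalgebra has dimension $22-8=14$. The gauge group is
therefore exactly (\ref{group}).

\paragraph{The matter.}
Suppose that a massless state of an even sector has a nonzero weight under
$SU(5)\times SU(5)$. By (\ref{key}) its two $A_4$ classes are equal. So this weight
has norm at least $\frac45+\frac45$, and at most $\frac25$ is left for all other
directions.

If $j'\not\equiv0\pmod 3$, the state also has a nonzero weight under the two
$SU(3)$ factors acting on $c$ and $d$. This adds at least $\frac23$, which is too
much. Hence $e\in E$, and since $e^2\le\frac25$ we get $e=0$.

The state then has the same norm as in the undeformed model, and it has $j=0$. In
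the lists of Section 2.3 for $k=2,4$, every vector with a nonzero
$SU(5)\times SU(5)$ weight has $j=\pm1$. For $k=0$ the only possibilities are the
roots of $SU(5)\times SU(5)$. So the even sectors contribute only the gauge
multiplet of $SU(5)$ and one chiral $24$.

The odd sectors contribute
\[
k=1:\ \ (\bar5,1,3)+(5,1,1),\qquad\quad
k=3:\ \ (10,\bar3,1)+(5,1,1)+2\,(\bar5,1,1).
\]
This gives (\ref{spec}) and completes the derivation of statement 1.

\subsection{The breaking to the Standard Model}

Let $Y_a$ and $Y_b$ be the hypercharge directions of the two $SU(5)$ factors. The
direction $Y_a-Y_b$ is odd under $\theta$ and orthogonal to $\R^{2,2}$. We boost
$\Gamma$ in the plane spanned by it and by a right-moving direction of $\R^{2,2}$.
This again commutes with $\theta$, and it is the exact form of an expectation value
of the $24$.

For a small nonzero boost, the surviving currents are those orthogonal to
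$Y_a-Y_b$. The group $SU(5)$ breaks to $SU(3)_C\times SU(2)_L\times U(1)_Y$ with
$Y=Y_a+Y_b$. The vectors $\zeta_i\pm e_i$ are not moved, so $G_H$ is unbroken. The
odd sectors are unchanged, so the three families remain massless.

The levels are $k_3=k_2=2$ and $k_Y=\frac{10}3$, which gives
$\sin^2\theta_W=k_2/(k_2+k_Y)=\frac38$. A boost changes masses, but not the charges
under the unbroken generators. Every state of the string therefore has Standard
Model quantum numbers which occur in some representation of $SU(5)$. In particular
all colour singlets have integer electric charge. This is statement 2.

\section{Superpotential and the anomalous $U(1)$}

By (\ref{A}), one combination of the Abelian factors is anomalous, and it acquires
a Fayet--Iliopoulos term at one loop \cite{DSW}. By Green--Schwarz universality the
trace of the charge vectors is a positive multiple of $\mathcal A$ \cite{KN}.
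Supersymmetry is restored by singlet expectation values satisfying
\begin{equation}\label{D}
\sum_\phi|\phi|^2P_\phi=-\kappa\,\mathcal A,\qquad\kappa>0,
\end{equation}
where $\kappa$ is of one-loop size.

We work at a generic point of the $O(2,2)$ moduli space. The gauge group there is
$SU(5)\times SU(3)\times SU(2)\times U(1)^7$. The massless states of the even
sectors are those of the undeformed model with $j=j'=0$. Apart from neutral moduli,
the singlets of the non-Abelian factors are the fields named in Table 2.

All these singlets have representatives with $b_6=b_7=0$. We label their seven
charges by
\[
(s,h,d_4,\sigma;z),\qquad s=\Sigma a+\Sigma b,\qquad h=\Sigma c+d_1+d_2+d_3 .
\]
We give expectation values to the three $U_i$, to $S_1$ and $S_2$, and to one of
the three fields $S_3$. The charges are
\begin{align*}
S_1&=(\tfrac52,\tfrac12,\tfrac13,0;\,-\tfrac23,-\tfrac23,-\tfrac23),&
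S_2&=(\tfrac52,\tfrac12,-\tfrac23,1;\,\tfrac13,\tfrac13,\tfrac13),\\
S_3&=(-\tfrac52,-\tfrac52,-\tfrac23,-1;\,\tfrac13,-\tfrac23,-\tfrac23),&
\mathcal A&=(-\tfrac52,\tfrac52,\tfrac23,1;\,-\tfrac13,-\tfrac13,-\tfrac13).
\end{align*}
The only charge of $U_i$ is $z_i=2$. One finds
\[
8S_1+2S_2+6S_3+2U_1+5U_2+5U_3=-4\mathcal A ,
\]
so (\ref{D}) has a solution.

These six charge vectors are linearly independent. Hence no nonconstant monomial in
the six fields is gauge invariant. The superpotential vanishes along our direction,
and so do the $F$-terms of the neutral moduli and of the six fields themselves. For
the same reason no mass term for the $24$ is generated.

Any other $F$-term needs a singlet $X$ with
\[
X+n_1S_1+n_2S_2+n_3S_3+\textstyle\sum_il_iU_i=0,\qquad n_i,l_i\in\Z_{\ge0}.
\]
The combination $f=h-s/5$ takes the values
\[
\begin{array}{c|ccccc}
&S_1,S_2,U_i&S_3,T_2&T_1,T_4&X_0,X_i&T_3\\\hline
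f&0&-2&1&2&3
\end{array}
\]
The equation gives $f(X)=2n_3$. The case $f(X)=0$ concerns the fields already
treated. So $n_3=1$, and $X$ is $X_0$ or one of the $X_i$.

These fields have $s=0$, which gives $n_1+n_2=1$. The charge $\sigma$ gives
$\sigma(X)=1-n_2$. This excludes $X_0$, which has $\sigma=2$. For $X_i$ it forces
$n_1=1$ and $n_2=0$. But the $z$ charge of $X_i+S_1+S_3$ is congruent to $(0,1,1)$
modulo $2$, and the $U_i$ cannot cancel it.

No such $X$ exists. The direction is thus flat for all renormalizable and
non-renormalizable terms of the perturbative superpotential. It preserves
$SU(5)\times SU(3)\times SU(2)$, which is statement 3.

\section{Discussion. The family group of the three generation GUST}

The programme of \cite{MNV} was to break $[SU(5)\times SU(3)_H]^2$ to its diagonal
and to obtain the observed families as a horizontal triplet. The model above does
this with exactly three families. Neither the fourth family of \cite{MNV} nor the
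chiral $15$-plet of \cite{Lyk,AFIU} is forced by string consistency. The $SU(5)$
sector is that of the minimal supersymmetric $SU(5)$ theory, with one additional
pair $5+\bar5$.

The gauged family group is larger than $SU(3)_H$. It is the full non-Abelian
flavour group $SU(3)\times SU(3)'$ of three $SU(5)$ generations. The second factor
is not visible in the rank 22 model, where only its Cartan subgroup is gauged. Its
currents carry both Wilson line momentum and momentum in the third plane, and they
appear at the point (\ref{e}).

Several questions remain open. Our one-loop vacuum keeps the $SU(3)$ of the
decuplets but breaks $SU(3)'$. We have not found one which preserves the diagonal
$SU(3)_H$, so we make no claim that this subgroup survives down to the TeV region
considered in \cite{MNV}. We have also not studied the fermion mass matrices, the
doublet--triplet splitting or the breaking of supersymmetry. Table 2 gives the
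charges from which such a study would start.

\end{document}
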